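\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{The smallest alphabet for diameter perfect constant-weight codes
from Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Steiner system $S(t,k,n)$ gives rise to diameter perfect $q$-ary
constant-weight codes of weight $k$ and of weight $n-k$, once $q$ is large
enough. The general upper bounds of Shi, Xia, and Krotov on the least such
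$q$ have order $n^{t-1}$ and $n^t$, respectively. For fixed $2\le t\le k$
and all large admissible $n$, we find the first minimum exactly: it exceeds
$(n-t+1)/(k-t+1)$ by $1$, $2$, or $3$, according to explicit divisibility
conditions. We also prove that the second minimum has order exactly $n$.
As a consequence, two conjectures on Steiner quadruple systems hold for all
large orders.
\end{abstract}

\section{Introduction}

In a finite transitive metric space, the size of a distance-$d$ code times
the size of a set of diameter less than $d$ is at most the size of the
space. Codes for which equality is possible are called diameter
perfect~\cite{AAK}. Etzion~\cite{Etzion} studied such codes in the space of
$q$-ary words of constant weight. Shi, Xia, and
Krotov~\cite[Theorem~3]{SXK} extended one of his families. They showed that
if a Steiner system $S(t,k,n)$ exists and $q$ is large, then there are
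diameter perfect codes of length $n$ and size $\binom nt/\binom kt$
\begin{itemize}
\item of weight $k$ and distance $2k-t+1$, the blocks being the supports;
\item of weight $n-k$ and distance $n-t+1$, the blocks being the zero sets.
\end{itemize}
They denoted the least possible $q$ by $q'_0(t,k,n)$ in the first case and
by $q''_0(t,k,n)$ in the second, and raised the problem of finding these
numbers.

For fixed $t$ and $k$, their theorem gives $q'_0=O(n^{t-1})$ and
$q''_0=O(n^t)$. They found $q'_0$ for $t=2$, and $q''_0$ for $t=1$, for
projective planes, and for affine planes of prime power order. For $t=3$,
they expressed $q'_0$ through colorings of derived systems. This gives its
value when there is a $2$-resolvable system, for example for $k=4$ and
large $n\equiv4\pmod{12}$. They also conjectured the value of
$q'_0(3,4,n)$ in general. Tan and Zhou~\cite{TZ} confirmed it for
$n=2^{2j+1}+2$ and $n=2\cdot9^j+2$. The case $t=k=3$ is solved
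in~\cite{Etzion}. We know of no earlier general improvement of the exponent
$t-1$ for $t\ge4$, or of the exponent $t$ for $t\ge2$.

In this paper, for all fixed $2\le t\le k$ and all large admissible $n$, we
\begin{itemize}
\item determine $q'_0(t,k,n)$ exactly (Theorem~\ref{th:1});
\item prove that $q''_0(t,k,n)=\Theta(n)$ (Theorem~\ref{th:2}).
\end{itemize}
In both cases, the Steiner system is built together with the code.

Both proofs use Keevash's decomposition theorem~\cite{K2,K3}, and the idea
of treating color classes as extra vertices is taken from his work on
resolvable designs. Wang, Li, and Shi~\cite{WLS} recently applied the same
theorem to generalized Steiner systems, a different family of diameter
perfect codes in which the alphabet is fixed. For Theorem~\ref{th:1}, the
main task is to handle the lengths at which divisibility forbids a perfect
coloring. For Theorem~\ref{th:2}, the codewords have unbounded weight, and
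the decomposition theorem only supplies ingredients of bounded size. These
are assembled with Reed--Solomon codes, expanders, and the block spreading
method of Wilson and Blanchard~\cite{Wilson74,Blanchard}.

Section~\ref{s:prel} contains the definitions and the results that we
quote. In Section~\ref{s:1}, we find $q'_0$ and deduce Conjectures~1 and~2
of~\cite{SXK} for large orders (Corollary~\ref{c:sqs}), as well as the
chromatic number of large Johnson graphs (Corollary~\ref{c:johnson}).
Section~\ref{s:2} is devoted to $q''_0$. Section~\ref{s:concl} lists what
remains open.

\section{Preliminaries}\label{s:prel}

We write $[n]=\{1,\ldots,n\}$. An $(n,M,d;w)_q$ code consists of $M$ words
of length $n$ and weight $w$ over $\{0,\ldots,q-1\}$ at mutual Hamming
distance at least $d$. The words ``large'' and ``bounded'' and the
asymptotic notation refer to constants that depend only on the parameters
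declared fixed. We use the Chernoff--Hoeffding bounds, including the
hypergeometric case, and the bounded differences inequality for independent
variables and for random permutations~\cite{McD}. ``With high probability''
means that the failure probability is $\exp(-N^{\Omega(1)})$, where $N$ is
the number of points. Polynomially many such events can be assumed to hold
together.

\begin{definition}[degrees and divisibility]
An \emph{$r$-graph} is a set of $r$-subsets of a finite set; we identify it
with its indicator function. The complete $r$-graph on $m$ points is
$K^r_m$, and a \emph{$k$-clique} is a copy of $K^r_k$. For an integer
function $F$ on $r$-sets, the \emph{degree} of a set $I$ is
$F(I)=\sum_{T\supseteq I}F(T)$. The degrees of $(r-1)$-sets are the
\emph{codegrees}. We call $F$ \emph{$k$-divisible} if
$\binom{k-|I|}{r-|I|}$ divides $F(I)$ whenever $|I|<r$.
\end{definition}

\begin{definition}[Steiner systems and admissible parameters]
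An $S(t,k,n)$ is a family of $k$-subsets (\emph{blocks}) of an $n$-set that
covers every $t$-subset exactly once. The triple $(t,k,n)$, or just $n$, is
\emph{admissible} if $K^t_n$ is $k$-divisible. This depends only on $n$
modulo $k!$. For $t=0$, every triple is admissible.
\end{definition}

In a code from either family of the Introduction, the distance forces two
supports (respectively, two zero sets) to share fewer than $t$ points. By
the size of the code, these sets form an $S(t,k,n)$.

\begin{lemma}[\cite{GJ,Wilson73}]\label{l:int}
On a set of at least $k+r$ points, every $k$-divisible function on $r$-sets
is an integer combination of $k$-cliques.
\end{lemma}

\begin{lemma}[{\cite{K1}, \cite[Theorem~1.2]{K2}}]\label{l:large}
For fixed $t\le k$ and large admissible $n$, an $S(t,k,n)$ exists.
Moreover, $K^k_n$ can be partitioned into such systems.
\end{lemma}

\begin{definition}[arcs, patterns, and placements]
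Consider sets partitioned into a fixed number of numbered parts. Fix $r$
and finitely many \emph{kinds}. A kind consists of an assignment of a part
to each of the positions $1,\ldots,r$ and a group of permutations of the
positions that preserves the assignment. An \emph{arc} of this kind is an
orbit, under this group, of $r$-tuples of distinct elements from the
assigned parts. Ordinary edges correspond to the largest possible group.
A \emph{pattern} is a set of arcs on a fixed partitioned set $R$, no two of
them with the same underlying set.

Let $V$ be a partitioned set, and let $\Delta$ be a family of subsets of
$V$ that contains all singletons and is closed under taking subsets. Unless
stated otherwise, $\Delta$ consists of all subsets. A \emph{partial
placement} is a part-preserving injection from a subset of $R$ to $V$ whose
image is in $\Delta$. If its domain is $R$, it is a \emph{placement}.
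A placement $\phi$ sends a pattern $H$ to its \emph{copy} $\phi(H)$.
\end{definition}

\begin{lemma}[{Keevash \cite[Theorems~3.1 and~7.8]{K2}; see
also~\cite{K3}}]\label{l:K}
For every finite family $\mathcal H$ of patterns on $R$ there is $h$, and
for every $\omega>0$ there are $c>0$ and $v_0$, such that the following
holds. Let $G$ be a multiset of arcs on $V$ with underlying sets in
$\Delta$, where $|V|=v\ge v_0$. Then $G$ can be partitioned into copies of
patterns from $\mathcal H$, provided that:
\begin{itemize}
\item[\rm(I)] $G$ is an integer combination of such copies;
\item[\rm(R)] the pairs $(H,\phi)$ with $\phi(H)\subseteq G$ can be given
weights between $\omega v^{r-|R|}$ and $\omega^{-1}v^{r-|R|}$ so that the
total weight on each arc is between $1-c$ and $1+c$ times its multiplicity
in $G$;
\item[\rm(E)] for any $H\in\mathcal H$, any $y\in R$, and any $h$ partial
placements undefined at $y$, there are at least $\omega v$ elements
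$u\in V$ such that each of these maps, extended by $y\mapsto u$, is a
partial placement and sends into $G$ all arcs of $H$ that contain $y$ and
lie in its domain.
\end{itemize}
If there is one part and the only pattern is the complete $r$-graph on $R$,
then {\rm(I)} can be replaced by the $|R|$-divisibility of $G$.
\end{lemma}

\begin{remark}
In the language of~\cite{K2}, $\Sigma$ is the group of part-preserving
permutations of $R$, $\Phi$ is the complex of partial placements, and each
pattern has its own copy of $\Sigma^{\le}$. For each kind $d$, fix a tuple
$\tau_d$ of distinct elements of $R$ from the assigned parts. Let
$\gamma_\theta$ be the $d$th unit vector if $\theta$ maps $\tau_d$ to a
tuple representing an arc of kind $d$ of the pattern, and zero if there is
no such $d$. The atoms are then the indicator vectors of the arcs. They
have disjoint supports, so $\gamma$ is elementary. Condition (R) is
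regularity, and (E) gives extendability by adding one vertex at a time.
\end{remark}

\begin{lemma}\label{l:dense}
For $2\le t<k$ there are $\eps>0$ and $v_0\ge k$ such that a $k$-divisible
$t$-graph on $v\ge v_0$ points can be partitioned into $k$-cliques whenever
all its nonzero codegrees are at least $(1-\eps)v$.
\end{lemma}
\begin{proof}
Assume that there is an edge, and delete the isolated points, of which
there are at most $\eps v$. Let $\Delta$ consist of the subsets of edges
and the point sets of cliques. Each member of $\Delta$ of size less than
$k$ extends to a larger member by all but at most $2^k\eps v$ points. For
small $\eps$, this gives (E) with $\omega=1/(2k!)$. Give each placement the
weight $v^{t-k}(k-t)!/k!$. The weight on an edge then differs from $1$ by
at most $k2^k\eps$, which gives (R). Apply Lemma~\ref{l:K}.
\end{proof}

\section{The value of $q'_0$}\label{s:1}

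In this section, the block size is the weight of the code and is denoted
by $w$.

\begin{theorem}\label{th:1}
Fix $2\le t\le w$. For all large $n$ such that $(t,w,n)$ is admissible,
$$q'_0(t,w,n)=\frac{n-t+1}{w-t+1}+1+e,$$
where
$$e=\begin{cases}
0&\text{if $(t-2,w-1,n-1)$ is admissible,}\\
2&\text{if $w=t$, $n-t$ is odd, and $(t-2,t-1,n)$ is not admissible,}\\
1&\text{otherwise.}
\end{cases}$$
\end{theorem}

The first two cases exclude each other, because for $t\ge3$ the
admissibility of $(t-2,t-1,n-1)$ requires $n-t$ to be even. The case $t=2$
is~\cite[Theorem~4]{SXK}, so we assume $t\ge3$ and put
$$s=t-2,\qquad k=w-1,\qquad m=n-1,\qquad
\lambda=\frac{n-t+1}{w-t+1}=\frac{m-s}{k-s}.$$
We call the nonzero symbols \emph{colors}. If the supports of two words of
weight $w$ share $i$ points, and the words agree in $j$ of those points,
then
\begin{equation}\label{eq:dist}
\text{the distance between the words is }2w-i-j.
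\end{equation}

\subsection{Bounds for $q'_0$: the lower bound}

Take an $(n,\binom nt/\binom wt,2w-t+1;w)_q$ code and a position $x$. The
supports through $x$, with $x$ removed, form an $S(s+1,k,m)$. Color each of
them by the symbol of its codeword at $x$. By~\eqref{eq:dist}, two blocks
of the same color share fewer than $s$ points. So the lower bound in
Theorem~\ref{th:1} follows from the next lemma, which does not need $n$ to
be large.

\begin{lemma}\label{l:lower}
If the blocks of an $S(s+1,k,m)$ are colored with $g$ colors so that two
blocks of the same color share fewer than $s$ points, then
$g\ge\lambda+e$.
\end{lemma}
\begin{proof}
The $\lambda$ blocks through an $s$-set have different colors, so
$g\ge\lambda$. If $g=\lambda$, then every color class is an $S(s,k,m)$, and
$e=0$.

It remains to consider $g=\lambda+1$ with $w=t$ and $n-t$ odd. Here
$k=s+1$, and $g=m-s+1$ is odd. Let $L_a$ consist of the $s$-sets that lie
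in no block of color $a$. The $L_a$ partition $K^s_m$. An $(s-1)$-set $J$
lies in $g$ sets of size $s$, and the blocks of color $a$ cover an even
number of them. Hence $L_a(J)\ge1$ for each of the $g$ colors, and so
$L_a(J)=1$. Adding a new point to the members of $L_1$ and joining them to
the blocks of color $1$, we get an $S(s,s+1,m+1)$. Thus $(t-2,t-1,n)$ is
admissible, and $e=1$.
\end{proof}

\subsection{Bounds for $q'_0$: codes with prescribed leaves}

The $s$-graph missed by a color, like $L_a$ above, is its \emph{leave}. We
show that any sparse system of leaves with the right divisibility is
enough to produce a code.

\begin{proposition}\label{p:code}
Let $n$ be large and admissible, $e\in\{0,1,2\}$, and $g=\lambda+e$.
Suppose that $L_1,\ldots,L_g$ are $s$-graphs on $m$ points with bounded
codegrees, that $\sum_aL_a=eK^s_m$, and that every $K^s_m-L_a$ is
$k$-divisible. Then an $(n,\binom nt/\binom wt,2w-t+1;w)_{g+1}$ code
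exists.
\end{proposition}
\begin{proof}
Let $V$ have two parts, the set $X$ of $n$ positions and the set $Y=[g]$ of
colors. For $0\le j\le t/2$, an arc of kind $j$ is a pair $(I,\sigma)$,
where $I$ is a $(t-j)$-subset of $X$ and $\sigma$ is an injection from a
$j$-subset of $I$ to $Y$. Equivalently, it is a tuple
$(x_1,\ldots,x_{t-j},a_1,\ldots,a_j)$ up to permutations of the pairs
$(x_i,a_i)$, $i\le j$, and of the remaining $x_i$. Every arc has $t$
elements.

Let $R$ have the parts $\{x_1,\ldots,x_w\}$ and $\{y_1,\ldots,y_w\}$. The
pattern $H$ consists of all arcs on $R$ in which $\sigma(x_i)=y_i$ wherever
$\sigma$ is defined. A copy $\phi(H)$ represents the weight-$w$ word with
the color $\phi(y_i)$ in the position $\phi(x_i)$. For each $j$ with
$2\le j\le t/2$, we also take a pattern $H_j$ consisting of a single arc of
kind $j$.

For each $x\in X$, copy $L_1,\ldots,L_g$ onto $X\setminus\{x\}$ and
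renumber the copies $L_{x,1},\ldots,L_{x,g}$ at random, independently for
different $x$. Let $G$ consist of all arcs on $V$ except the arcs
$(T\cup\{x\},x\mapsto a)$ with $T\in L_{x,a}$. For fixed $T$ and $a$, the
events $T\in L_{x,a}$, $x\notin T$, are independent and have probability
$e/g$. With high probability, at most $\sqrt n$ of them occur. Since the
codegrees are bounded and each $s$-set lies in $e$ leaves, we may assume
that
\begin{equation}\label{eq:sparse}
\text{every $(t-1)$-subset of $V$ lies in $O(\sqrt n)$ arcs outside $G$.}
\end{equation}
We check the hypotheses of Lemma~\ref{l:K}. Both parts of $V$ have size
$\Theta(n)$, so (E) follows from~\eqref{eq:sparse}.

\emph{Condition} (R). Give the weight $n^{t-w}g^{-w}(w-t)!/w!$ to each
placement with $\phi(H)\subseteq G$. By~\eqref{eq:sparse}, an arc of kind
$j$ of $G$ is covered by
$$(1+o(1))\,\frac{w!}{(w-t+j)!}\,n^{w-t+j}g^{w-j}$$
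of these placements. Since $n/g\to w-t+1$, it receives the weight
$\rho_j+o(1)$, where
$$\rho_j=\prod_{i=1}^{j}\frac{w-t+1}{w-t+i}.$$
We have $\rho_0=\rho_1=1$ and $\rho_j<1$ for $j\ge2$. For $j\ge2$, equal
weights of order $n^{t-2w}$ on the placements of $H_j$ supply the missing
amount $1-\rho_j$.

\emph{Condition} (I). Because of the patterns $H_j$, only the kinds $0$ and
$1$ matter. Take an $S(t,w,n)$ and place $H$ on each block, with any
distinct colors. This covers the arcs of kind $0$ correctly. Let $U_{x,a}$
be the $s$-graph of all $T$ such that $(T\cup\{x\},x\mapsto a)$ is covered.
It is a sum of $k$-cliques, and $\sum_aU_{x,a}=\lambda K^s_m$. So the
errors
$$E_{x,a}=K^s_m-L_{x,a}-U_{x,a}$$
are $k$-divisible, and $\sum_aE_{x,a}=0$.

For a $k$-set $B\not\ni x$ and a color $a\ne g$, take two copies of $H$ on
$B\cup\{x\}$ that give $x$ the colors $a$ and $g$ and agree elsewhere. In
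the kinds $0$ and $1$, their difference is the clique on $B$ at $(x,a)$
minus the same clique at $(x,g)$. By Lemma~\ref{l:int}, such differences
cancel all $E_{x,a}$ with $a\ne g$. They then cancel $E_{x,g}$ too, since
the errors sum to zero.

By Lemma~\ref{l:K}, $G$ splits into copies of the patterns. Keep the words
represented by the copies of $H$. By the arcs of kind $0$, their supports
form an $S(t,w,n)$. Suppose that two of them violate the distance bound.
In~\eqref{eq:dist}, we then have $i<t\le i+j$, so $1\le t-i\le j\le i$.
Hence the two copies share an arc of kind $t-i$, a contradiction.
\end{proof}

\subsection{Bounds for $q'_0$: construction of the leaves}

The first lemma, based on the octahedra of~\cite{GJ,Wilson73}, moves a
function to a sparse support without changing its lower degrees. Here
$\Z_m$ is the cyclic group of order $m$.

\begin{lemma}\label{l:window}
Fix $j\ge1$, and let $m$ be large. For $c\in\Z_m$, let $\Gamma_c$ consist
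of the $j$-subsets of $\Z_m$ with sum in $\{c,\ldots,c+2j^2-1\}$. For every
integer function $F$ on the $j$-subsets, there is an integer function $F_c$
supported on $\Gamma_c$ with $F_c(I)=F(I)$ whenever $|I|<j$.
\end{lemma}
\begin{proof}
It suffices to treat the indicator of one set $\{x_1,\ldots,x_j\}$. Write
its sum as $c+u$, $0\le u<m$, and use induction on $u$. We may assume
$u\ge2j^2$. Choose $\delta_i\in[2j]$ so that the $2j$ elements $x_i$,
$x_i-\delta_i$ are distinct. Take the $2^j$ sets with one element from each
pair $\{x_i,x_i-\delta_i\}$, signed by the parity of the number of shifted
elements. In their signed sum, every set of size less than $j$ has degree
zero. So our set can be replaced by a signed sum of the other $2^j-1$ sets,
each of which has a smaller value of $u$.
\end{proof}

Put $b=k-s+1$ and write $m-s+1=bu+r$ with $0\le r<b$.

\begin{lemma}\label{l:leaves}
Fix $\theta>0$, and let $m$ be large. Suppose that $\theta m\le g\le m$,
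that $rg\le(1-\theta)m$, and that $(g-1)K^s_m$ is $k$-divisible. Then
$K^s_m$ can be partitioned into $s$-graphs $L_1,\ldots,L_g$ with bounded
codegrees such that every $K^s_m-L_a$ is $k$-divisible.
\end{lemma}
\begin{proof}
We first choose the codegrees and then realize them. Let the point set be
$X=\Z_m$. For functions on $(s-1)$-sets, write $D\sim D'$ if
$$D(I)\equiv D'(I)\pmod{(s-|I|)\tbinom{k-|I|}{s-|I|}}
\qquad\text{whenever }|I|\le s-1 .$$
Let $D^*$ be the constant function $m-s+1$, the codegree function of
$K^s_m$. If $L$ has the codegree function $D$, then $D(I)=(s-|I|)L(I)$. So
$K^s_m-L$ is $k$-divisible if and only if $D\sim D^*$. By the hypothesis,
$(g-1)D^*\sim0$. Fix a multiple $M$ of $k!$ with $M\ge2/\theta$. All the
moduli divide $M$, so changing values by multiples of $M$ preserves $\sim$.

Apply Lemma~\ref{l:window} with $j=s-1$ to the constant function $u$. (If
$s=1$, put $F_c=0$ and $\Gamma_c=\emptyset$.) Then $r+bF_c\sim D^*$. Define
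functions with values in $\{0,\ldots,M-1\}$ by
$$E_a\equiv r+bF_{\lceil a/M\rceil}\quad(a<g),\qquad
E_g\equiv D^*-\sum_{a<g}E_a\pmod M .$$
We have $E_a\sim D^*$ for all $a$, including $a=g$. Each $E_a$ equals a
constant $r_a$ outside one of the $\Gamma_c$, and $r_a=r$ for $a<g$. For
$a=g$, this holds because every full batch of $M$ equal functions vanishes
modulo $M$. Note that $\Gamma_c$ has bounded codegrees, and that each
$(s-1)$-set $J$ lies in boundedly many $\Gamma_c$. So $E_a(J)=r$ for all
but $O(1)$ values of $a$, and the integer
$$N_J=\frac1M\Big(m-s+1-\sum_aE_a(J)\Big)$$
equals $\mu g+O(1)$, where $\mu=(m/g-r)/M\in[\theta/M,1/2]$.

Independently for each $J$, choose a uniformly random $N_J$-subset $Y_J$ of
$Y=[g]$. Put $D_a(J)=E_a(J)+M$ if $a\in Y_J$, and $D_a(J)=E_a(J)$
otherwise. Then
$$0\le D_a<2M,\qquad D_a\sim D^*,\qquad \sum_aD_a=D^*.$$
It remains to partition $K^s_m$ into $s$-graphs with the codegree functions
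$D_a$. For $s=1$, this only prescribes the sizes of the classes, so let
$s\ge2$. On $X\cup Y$, let $G$ contain each $s$-subset of $X$ once and each
set $J\cup\{a\}$ with multiplicity $D_a(J)$. We need to split $G$ into
cliques on sets $T\cup\{a\}$, where $T\subset X$, $|T|=s$, and $a\in Y$. We
use Lemma~\ref{l:K}.

\emph{Condition} (I). Since $D_a\sim D^*$, the number $s-|I|$ divides
$D_a(I)$; that is, $D_a$ is $s$-divisible. By Lemma~\ref{l:int}, for $a<g$
it is the codegree function of an integer function $\Psi_a$ on $s$-sets.
Put $\Psi_g=K^s_m-\sum_{a<g}\Psi_a$, and give the clique on $T\cup\{a\}$
the coefficient $\Psi_a(T)$.

\emph{Condition} (E). For a new color, it suffices to lie in boundedly many
given sets $Y_J$. For a new point $x$, it suffices to satisfy boundedly
many given conditions $a\in Y_{I\cup\{x\}}$, $|I|=s-2$. The latter are
independent for different points $x$ outside the given sets $I$. In both
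cases, there are $\Omega(m)$ choices with high probability.

\emph{Condition} (R). Put $d_a=r_a+M\mu$, so that $d_a=m/g$ for $a<g$. Give
the clique on $T\cup\{a\}$ the weight
$$\frac1{m\,d_a^{\,s-1}}\prod_{J\subset T,\ |J|=s-1}D_a(J),$$
shared equally by its $s!$ placements. This is $\Theta(1/m)$ if the clique
lies in $G$, and zero otherwise. Fix $J$ and $a$, and sum over
$T=J\cup\{x\}$. The products of the $s-1$ factors other than $D_a(J)$ are
independent for different $x$, and all but $O(1)$ of them have mean
$d_a^{s-1}+o(1)$. So, with high probability, $J\cup\{a\}$ receives the
weight $(1+o(1))D_a(J)$. Now fix $T$ and sum over $a$. With high
probability, any $i$ of the sets $Y_J$, $J\subset T$, have $(\mu^i+o(1))g$
common elements. So the products sum to $(1+o(1))g(m/g)^s$, and $T$
receives the weight $1+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
We only have to provide the leaves for Proposition~\ref{p:code}. If $e=0$,
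take them empty. Otherwise, note that $\lambda K^s_m$ is $k$-divisible,
being the sum of the cliques on the blocks of an $S(s+1,k,m)$.

If $r<k-s$, then $e=1$, and Lemma~\ref{l:leaves} applies with $g=\lambda+1$
and $\theta=1/(3k)$.

Let $r=k-s=b-1$. By admissibility, $b$ divides $(m-s+1)(m-s)$, which is
congruent to $(-1)(-2)$ modulo $b$. Hence $b=2$ and $r=1$. This is exactly
the case in which $w=t$ and $n-t$ is odd.

Suppose that $(s,s+1,m+1)$ is admissible, so that $e=1$. Then $(s-1,s,m)$
is admissible too. Lemma~\ref{l:large} partitions $K^s_m$ into
$m-s+1=\lambda+1$ systems $S(s-1,s,m)$, which we take as the leaves. The
degrees of the complement of an $S(s-1,s,m)$ depend only on the parameters.
For a system derived from an $S(s,s+1,m+1)$, the complement splits into
$(s+1)$-cliques. So all the complements are $k$-divisible.

Finally, let $e=2$. Write $\lambda+2=g_1+g_2$, where $g_1\equiv1\pmod{k!}$
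and $g_1,g_2=m/2+O(1)$. Both $(g_1-1)K^s_m$ and
$(g_2-1)K^s_m=\lambda K^s_m-(g_1-1)K^s_m$ are $k$-divisible. Apply
Lemma~\ref{l:leaves} to $g_1$ and to $g_2$, and take the classes of both
partitions.
\end{proof}

For $t=3$ and $w=4$, the theorem and the coloring described before
Lemma~\ref{l:lower} give Conjectures~1 and~2 of~\cite{SXK} for all large
orders.

\begin{corollary}\label{c:sqs}
Let $n$ be large. If $n\equiv4\pmod6$, then $q'_0(3,4,n)=n/2$, and some
$S(3,4,n)$ has all its derived triple systems resolvable. If
$n\equiv2\pmod6$, then $q'_0(3,4,n)=n/2+1$, and some $S(3,4,n)$ has all its
derived triple systems partitionable into $n/2$ partial parallel classes.
\end{corollary}

The Johnson graph $J(m,k)$ joins two $k$-subsets of $[m]$ if they share
$k-1$ points; see~\cite{EB} for earlier bounds on its chromatic number.
Taking $t=w=k+1$ in Theorem~\ref{th:1} and Lemma~\ref{l:lower}, we obtain
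the following.

\begin{corollary}\label{c:johnson}
Fix $k\ge2$, and let $m$ be large. The chromatic number of $J(m,k)$ is
$m-k+1$ if $(k-1,k,m)$ is admissible; it is $m-k+3$ if $m-k$ is odd and
$(k-1,k,m+1)$ is not admissible; and it is $m-k+2$ otherwise.
\end{corollary}

\section{The order of $q''_0$}\label{s:2}

From now on, $k$ is again the block size, and the notation of
Section~\ref{s:1} is dropped.

\begin{theorem}\label{th:2}
Fix $2\le t\le k$. There is a constant $C$ such that, for all large
admissible $n$,
$$n-t+2-(k-t+2)(k-t+1)<q''_0(t,k,n)\le Cn .$$
\end{theorem}

To prove the upper bound by induction on $t$, we separate the positions of
the code from the points of the design. Families may contain repeated sets,
which count as different members.

\begin{definition}[labelings]
A \emph{$t$-labeling of length $N$} of a family of sets assigns a word of
length $N$ to each member so that the following holds. If the words of
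different members $A$, $A'$ agree in $j\ge1$ positions, then
$|A\cap A'|+j\le t-1$.
\end{definition}

A labeling remains a labeling if we delete members, points, or positions.
Labelings of several families over disjoint alphabets form a labeling of
their union.

\subsection{Bounds for $q''_0$: nearly regular labeled families}

In this subsection, we fix integers $2\le t<K$ and $a\ge1$ and a real
$0<\eta<1$, and $X$ is a set of large size $\nu$. A family of $K$-subsets
of $X$ is \emph{cheap} if it has a $t$-labeling of length $a\nu$ with
$O(\nu)$ symbols. Take a prime $Q$ with $(a+2)\nu\le Q\le2(a+2)\nu$, and
regard $X$ as a subset of $\F_Q$. Choose disjoint sets $E$ and
$\{\alpha_1,\ldots,\alpha_K\}$ in $\F_Q\setminus X$, of sizes $a\nu$
and $K$.

Boundedly many random Reed--Solomon families will cover most $t$-sets
evenly. The next lemma takes care of the remaining ones.

\begin{lemma}\label{l:repair}
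There is $\delta>0$ with the following property. For every $t$-graph $\D$
on $X$ with codegrees at most $\delta\nu$, there are a cheap family and
probability distributions $\mu_T$, $T\in\D$, on its members such that
$\mu_T$ is supported on members containing $T$, and
$$\sum_{T\in\D\setminus\{T'\}}\mu_T\{A:\ T'\subset A\}\le\eta
\qquad\text{for every $t$-set $T'$.}$$
\end{lemma}
\begin{proof}
Split $X$ into nearly equal parts $X_1,\ldots,X_K$. Choose maps
$\pi_i:\F_Q\to X_i$ whose fibers have size at most $C_0=2KQ/\nu=O(1)$. Let
$\gamma>0$ be a small constant. Take a regular graph of bounded degree on
$\F_Q$ whose random walk operator $P$ has norm at most $\gamma$ on the
functions with sum zero; such graphs exist, e.g., by~\cite{Friedman}.

For $T\in\D$, put $f_T(z)=\prod_{x\in T}(z-x)$. If $T\ne T'$, then
$f_T-f_{T'}$ has at most $t-1$ roots. Choose a set $J_T$ of $K-t$ indices
$i$ with $T\cap X_i=\emptyset$. For each choice of neighbors $y_i$ of
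$f_T(\alpha_i)$, $i\in J_T$, include in the family the member
$$T\cup\{\pi_i(y_i):\ i\in J_T\}.$$
Let $A_T$ be the random member obtained from independent uniform choices.

\emph{The family is cheap.} Number the neighbors of each vertex. For each
$u\in X_i$, also number the $O(1)$ pairs $(y',y)$ of adjacent vertices with
$\pi_i(y)=u$. The \emph{tag} of a member records $J_T$ and, for each
$i\in J_T$, the number of $y_i$ as a neighbor of $f_T(\alpha_i)$ and the
number of the pair $(f_T(\alpha_i),y_i)$. There are $O(1)$ tags. Give the
member the word with the symbols $(\text{tag},f_T(z))$, $z\in E$.

Different members with the same tag come from different sets $T$, $T'$.
A common point in $X_i$, $i\in J_T$, forces
$f_T(\alpha_i)=f_{T'}(\alpha_i)$. Any other common point lies in
$T\cap T'$. So the common points and the agreements of the words give
distinct roots of $f_T-f_{T'}$, and we have a $t$-labeling.

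\emph{A second moment bound.} For $\E\subseteq\D$, put
$\ell_\E(T')=\sum_{T\in\E\setminus\{T'\}}\Pr(T'\subset A_T)$. We claim that
\begin{equation}\label{eq:l2}
\sum_{T'}\ell_\E(T')^2\le\frac\eta4\,|\E| .
\end{equation}
For $1\le j\le t$, a $j$-set $J\subseteq[K]$, and a $(t-j)$-set
$S\subset X$, let
$$W=W_{S,J}=\{(f_T(\alpha_i))_{i\in J}:\
T\in\E,\ S\subset T,\ J\subseteq J_T\}.$$
Different sets $T$ give different vectors, since otherwise the difference
of their polynomials would have $t$ roots. The codegree bound gives
$|W|\le\delta\nu^j$. Define $F_{S,J}$ on $\prod_{i\in J}X_i$ by summing
$P^{\otimes j}1_W$ over the fibers of $\prod_{i\in J}\pi_i$. Then
$F_{S,J}(U)$ is the expected number of the above sets $T$ for which $A_T$
adds the points of $U$. Splitting $1_W$ into its mean and a function with
sum zero, we get
$$\|F_{S,J}\|_2^2\le C_0^j\Big(\frac{|W|^2}{Q^j}+\gamma^2|W|\Big)
\le\big((2K)^t\delta+C_0^t\gamma^2\big)|W| .$$
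Each $\ell_\E(T')$ is a sum of at most $2^t$ values
$F_{S,J}(T'\setminus S)$, and $\sum_{S,J}|W_{S,J}|\le\binom Kt|\E|$. By the
Cauchy--Schwarz inequality, \eqref{eq:l2} holds if $\delta$ and $\gamma$
are small enough.

\emph{The distributions.} Start with $\E=\D$. The left side
of~\eqref{eq:l2} equals
$$\sum_{T\in\E}\mathbb E\sum_{T'\subset A_T,\ T'\ne T}\ell_\E(T').$$
So, for some $T\in\E$, the expectation is at most $\eta/4$. With
probability at least $1/2$, all $t$-subsets $T'\ne T$ of $A_T$ then satisfy
$\ell_\E(T')\le\eta/2$. Let $\mu_T$ be the distribution of $A_T$
conditioned on this event. Remove $T$ from $\E$, and repeat until $\E$ is
empty.

A fixed set $T'$ receives nothing from the sets $T\ne T'$ until
$\ell_\E(T')\le\eta/2$ holds for the first time. From that moment on, it
receives at most $2\cdot\eta/2$ in total, because the conditioning at most
doubles probabilities.
\end{proof}

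\begin{lemma}\label{l:frac}
Some cheap family has nonnegative weights such that, for every $t$-set, the
total weight of the members containing it lies in $[1-2\eta,1+\eta]$.
\end{lemma}
\begin{proof}
Choose a uniformly random function $\xi:X\to\F_Q$. For a polynomial $f$ of
degree less than $t$, put $A_f=\{x\in X:f(x)=\xi(x)\}$. Let $\mathcal F$
consist of the sets $A_f$ of size exactly $K$, and let $\mathcal G$ be the
$t$-graph that they cover. Two members of $\mathcal F$ share fewer than $t$
points, and the words $(f(z))_{z\in E}$ form a $t$-labeling of
$\mathcal F$.

Fix a $(t-1)$-set $S$ and the values of $\xi$ on $S$. Every other point $x$
independently selects, by $f(x)=\xi(x)$, one of the $Q$ polynomials that
agree with $\xi$ on $S$. The set $S\cup\{x\}$ is in $\mathcal G$ if exactly
$K-t$ further points select the same polynomial. This has probability
$$\rho=\binom{\nu-t}{K-t}Q^{t-K}(1-1/Q)^{\nu-K}=\Omega(1).$$
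Changing one selection changes $\mathcal G(S)$ by at most $2K$. So we can
fix $\xi$ such that all codegrees of $\mathcal G$ are $(\rho+o(1))\nu$.

Let $L$ be a large constant, and let $\sigma_1,\ldots,\sigma_L$ be
independent random permutations of $X$. The union of the \emph{layers}
$\sigma_l^{-1}(\mathcal F)$ is cheap. Call a $t$-set \emph{bad} if the
number of layers covering it differs from $\rho L$ by more than
$\eta\rho L$. Discard all members that contain a bad set. Let $\D$ consist
of the bad sets and the $t$-subsets of the discarded members.

We claim that, with high probability, the codegrees of $\D$ are at most
$\delta\nu$, with $\delta$ from Lemma~\ref{l:repair}. Fix a $(t-1)$-set $S$
and $l\in[L]$. Condition on $\sigma_l$ and on the restrictions of the other
permutations to $S$. Let $\mathcal U_l$ consist of the members of layer $l$
through $S$ and the $t$-sets through $S$ not covered by that layer. The
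sets in $\mathcal U_l$ are disjoint outside $S$. Every $t$-set has a point
outside $S$, so the other layers cover it independently, each with
probability $\rho+o(1)$. Hence it is bad with probability at most
$2\exp(-\eta^2\rho^2L)$.

Consider the number of sets in $\mathcal U_l$ that contain a bad set. It
changes by at most $2$ if one of the other permutations has its values at
two points outside $S$ exchanged. With high probability, it is therefore at
most $3\binom Kt\exp(-\eta^2\rho^2L)\nu$. Each member of $\D$ through $S$
lies in such a set for some $l$. Thus, for large $L$,
$$\D(S)\le3LK\tbinom Kt\exp(-\eta^2\rho^2L)\,\nu\le\delta\nu .$$

Give each remaining member the weight $1/((1+\eta)\rho L)$. The total
weight $y(T)$ on a $t$-set $T$ is at most $1$, and it is at least $1-2\eta$
if $T\notin\D$. Add the family from Lemma~\ref{l:repair} with the weights
$\sum_{T\in\D}(1-y(T))\mu_T$.
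\end{proof}

\begin{corollary}\label{c:hosts}
Put $b=\binom Kt$, and fix an integer $p\ge4b^2$. There is a cheap family,
with at most one $t$-subset marked in each member, such that every $t$-set
is an unmarked subset of exactly $p$ members.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{l:frac} with $\eta=1/(16b)$, and multiply the weights by
$p(1+\frac1{2b})$. The total weight on each $t$-set is now between
$p+\frac{5p}{16b}$ and $p+\frac{11p}{16b}$. The Beck--Fiala
theorem~\cite{BF} says that real numbers, each occurring in at most $b$
given sums, can be rounded up or down to integers so that every sum changes
by at most $b$. Use the rounded weights as multiplicities. They are
bounded, so the new family is cheap.

Each $t$-set $T$ now lies in $p+u_T$ members, where $0\le u_T\le p/b$. Any
$j$ different $t$-sets are incident with at least $jp/b$ members. By Hall's
theorem, we can mark each $T$ in $u_T$ members so that no member is used
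twice.
\end{proof}

It is important below that the bound on $p$ does not depend on $a$.

\subsection{Bounds for $q''_0$: construction of the Steiner system}

The next lemma is a form of block spreading~\cite{Wilson74,Blanchard}. We
include a proof because we need the inflation factor to be independent of
the number of points.

\begin{lemma}\label{l:spread}
Let $t<k$ and $d=\binom kt$, and let $p>d$ be a prime. Let $\B$ be a family
of $k$-subsets of $Y$ that covers each $t$-set $0$ or $p$ times. Then there
is a family of $k$-subsets of $Y\times\F_p^d$, each projecting onto a
member of $\B$, that covers exactly once every $t$-set whose projection is
a $t$-set covered by $\B$.
\end{lemma}
\begin{proof}
Put $V=\F_p^d$. A vector space over $\F_p$ is not a union of $p$ proper
subspaces. So we can greedily choose vectors $\beta_T\in V$ for the covered
$t$-sets so that, for each $B\in\B$, the $d$ vectors $\beta_T$,
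$T\subset B$, are independent. Put
$\ell_T(v)=\sum_{x\in T}\beta_T\cdot v_x$. Number the $p$ members $B$
through $T$ by the elements $c(B,T)$ of $\F_p$.

Fix $B$, and regard the $\ell_T$, $T\subset B$, as functionals on $V^B$.
Let $N_T$ be the space of the functionals that depend only on the
coordinates in $T$. A combination $\sum a_T\ell_T$ depends on every
coordinate in $\bigcup\{T:a_T\ne0\}$. Hence the $\ell_T$ are independent,
and the space $W=\{\sum a_T\ell_T:\sum a_T=0\}$ meets each $N_T$ trivially.
While $\dim W<(k-t)d$, enlarge $W$ by a functional outside the $d$ proper
subspaces $W+N_T$. In the end, $W$ is a complement of every $N_T$. So its
annihilator $W^\perp\subset V^B$ projects bijectively onto every $V^T$.

All the $\ell_T$ coincide on $W^\perp$; let $U$ be their common kernel
there. Choose $u\in V^B$ with $\ell_T(u)=c(B,T)$ for all $T\subset B$. Take
the sets $\{(x,v_x):x\in B\}$, $v\in u+U$. Over $T$, they cover exactly
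once each $v\in V^T$ with $\ell_T(v)=c(B,T)$, and nothing else. As $B$ runs
over the members through $T$, these hyperplanes partition $V^T$.
\end{proof}

\begin{proposition}\label{p:label}
Fix integers $1\le t<k$ and $a\ge1$. For all large admissible $n$, some
$S(t,k,n)$ has a $t$-labeling of length $an$ with $O(n)$ symbols.
\end{proposition}
\begin{proof}
We use induction on $t$, for all $k$ and $a$ at once. For $t=1$, give the
blocks different constant words. Let $t\ge2$, and take $\eps$ and $v_0$
from Lemma~\ref{l:dense}. Choose constants $K_1,\ldots,K_t$ in turn so that
\begin{equation}\label{eq:K}
K_i-t\ge\max\{v_0,\ (K_1+\cdots+K_{i-1}+t+2)/\eps\}.
\end{equation}
Fix a prime $p\ge4\binom{K_t}t^2$, and put $d=\binom kt$,
$M=[k!]\times\F_p^d$, and $m=|M|$. Write $n=m\nu+z$ with $m\le z<2m$. As in
the usual constructions with groups and a stem, the point set is
$$Z\cup(X\times M),\qquad |Z|=z,\quad|X|=\nu .$$
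The \emph{shadow} of a set of points consists of all $x\in X$ such that the
set meets $\{x\}\times M$. Let $G_I$ be the $t$-graph of the $t$-sets with
shadow $I$. The sum of $G_{I'}$ over $I'\subseteq I$ is the complete
$t$-graph on $z+m|I|\equiv n\pmod{k!}$ points. By induction on $|I|$, every
$G_I$ is $k$-divisible.

\emph{Levels.} Put $\A_0=\{\emptyset\}$. For $1\le i<t$, the induction
hypothesis gives an $S(i,K_i,\nu')$, $\nu\le\nu'<\nu+K_i!$, with an
$i$-labeling of length $2am\nu'\ge an$ and $O(n)$ symbols. Delete
$\nu'-\nu$ points, chosen greedily so that no block contains $i+1$ of them.
We get a family $\A_i$ on $X$ that covers every $i$-set exactly once and
whose members have between $K_i-t$ and $K_i$ points. Let $\A_t$ be the
family from Corollary~\ref{c:hosts}, with $K=K_t$ and with $2am$ in place
of $a$. Thus each $\A_i$, $i\ge1$, has an $i$-labeling of length $an$ with
$O(n)$ symbols.

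The \emph{level} of a set $I\subset X$, $|I|\le t$, is the least $i$ such
that $I$ lies in a member of $\A_i$. A set of level $i$ has at least $i$
points. If $i<t$, it lies in exactly one member of $\A_i$.

\emph{Blocks of level $i<t$.} For $A\in\A_i$, let $H_A$ be the union of the
$G_I$ over all $I\subseteq A$ of level $i$. This is a $k$-divisible
$t$-graph on $Z\cup(A\times M)$. For $i=0$, it is complete. For $i\ge1$,
take a $(t-1)$-set of positive degree. Its shadow $I$ has at least $i-1$
points, so $I$ lies in at most one member of each $\A_j$, $1\le j<i$. If
$x\in A$ is outside $I$ and outside these members, then $I\cup\{x\}$ has
level $i$. So at most $z+(t+K_1+\cdots+K_{i-1})m$ points fail to extend the
$(t-1)$-set to an edge. By~\eqref{eq:K} and Lemma~\ref{l:dense}, $H_A$
splits into $k$-cliques. We call their point sets the blocks of $A$.

\emph{Blocks of level $t$.} For $A\in\A_t$, let $H_A$ consist of the
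$t$-subsets of $A\times[k!]$ whose projection is an unmarked subset of $A$
of level $t$. The degrees of all sets of size less than $t$ are multiples
of $k!$, so $H_A$ is $k$-divisible. As above, at most
$(t+K_1+\cdots+K_{t-1})k!$ points fail to extend a $(t-1)$-set of positive
degree. So $H_A$ splits into $k$-cliques.

Taken over all $A\in\A_t$, these cliques cover a $t$-subset of
$X\times[k!]$ exactly $p$ times if its projection has level $t$, and do not
cover it otherwise. Lemma~\ref{l:spread} turns them into blocks in
$X\times M$ that cover each $G_I$ of level $t$ exactly once. Each of these
blocks comes from a member $A\in\A_t$ and lies in $A\times M$; we call it a
block of $A$.

The blocks of all levels form an $S(t,k,n)$. Each member of each $\A_i$ has
$O(1)$ blocks, and every $t$-subset of a block of level $i$ has a shadow of
size at least $i$.

\emph{The labeling.} Give the blocks of level $0$ different constant words
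over new symbols. For $i\ge1$, number the blocks of each $A\in\A_i$. Give
the $l$th block the word of $A$, with the pair $(i,l)$ attached to every
symbol. This uses $O(n)$ symbols in total.

Suppose that the words of different blocks $B$, $B'$ agree in $j\ge1$
positions. Then the blocks belong to different members $A$, $A'$ of one
family $\A_i$, and $|A\cap A'|\le i-1-j$. If $|B\cap B'|\ge t-j$, take
$t-j$ common points and $j$ further points of $B$. This $t$-subset of $B$
has a shadow of size at most $|A\cap A'|+j\le i-1$, which is impossible.
Hence $|B\cap B'|+j\le t-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $k>t$, and take the system on $[n]$ given by
Proposition~\ref{p:label} with $a=1$. Rename the symbols $1,\ldots,q-1$,
where $q=O(n)$. In the word of each block $B$, replace the symbols in the
positions of $B$ by zeros. Two of the new words agree in at most $t-1$
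positions. Indeed, this follows from the definition of a labeling if the
old words agreed somewhere, and from $|B\cap B'|\le t-1$ otherwise. So we
have an $(n,\binom nt/\binom kt,n-t+1;n-k)_q$ code.

For $k=t$, take a prime power $q\ge n$ and an $n$-set $X\subseteq\F_q$. The
values on $X$ of the polynomials $\prod_{x\in T}(z-x)$, where $T\subset X$
and $|T|=t$, form the required code.

For the lower bound, we count agreements, as in~\cite[Proposition~4]{SXK}.
Put $n'=n-t+2$ and $\kappa=(k-t+2)(k-t+1)$. There are $M'=n'(n'-1)/\kappa$
codewords that vanish in $t-2$ given positions. Two of them agree in at
most one of the other $n'$ positions. By convexity, each position accounts
for at least $\frac{M'}2(\frac{M'}q-1)$ agreeing pairs. Hence
$n'(M'/q-1)\le M'-1$, that is, $q\ge n'^2/(n'+\kappa)>n'-\kappa$.
\end{proof}

\begin{remark}
For $k=t$, the proof and the prime number theorem give
$q''_0(t,t,n)=(1+o(1))n$.
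\end{remark}

\section{Conclusion}\label{s:concl}

For fixed $t\ge2$ and $k$, both families of diameter perfect codes exist
over an alphabet of size linear in the length, and no smaller order is
possible. For the first family, the minimum is now known exactly at all
large admissible lengths.

The assumption that $n$ is large cannot be removed from
Theorem~\ref{th:1}: the formula gives $8$ for $(3,4,14)$, whereas
$q'_0(3,4,14)=9$ by~\cite{SXK}. Our proof gives no practical threshold, so
Conjectures~1 and~2 of~\cite{SXK} remain open for finitely many orders. For
the second family, the constant in Theorem~\ref{th:2} is very large, and we
have not found its true value when $k>t$.

\begin{problem}
Is it true that $q''_0(t,k,n)=(1+o(1))n$ for all fixed $2\le t<k$, as $n$
grows through admissible values?
\end{problem}

\end{document}
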